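\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\veps}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H_d}
\newcommand{\bd}{\mathbb B_d}
\newcommand{\W}{\mathcal W}
\newcommand{\alg}{\operatorname{alg}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\allowdisplaybreaks[4]

\begin{document}

\title[Minimal commutants in several variables]{Composition operators with a minimal commutant in several variables: unimodular eigenvalues and boundary fixed points}
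\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the criterion of Bayart, Wang and Yao for the minimal commutant property to Koenigs systems whose linear part may have unimodular eigenvalues, and we weaken its other hypotheses. We then decide the property for every bounded composition operator on the Fock space, for every linear fractional composition operator on the Hardy space of the ball, and for every bounded affine composition operator on the Hardy space of the polydisc.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

For a bounded operator $T$ on a Hilbert space $H$, we write $\{T\}'$ for its commutant, $\alg(T)$ for the algebra of polynomials in $T$, and $\W(T)$ for the closure of $\alg(T)$ in the weak operator topology. One always has $\W(T)\subset\{T\}'$, and $T$ is said to have a \emph{minimal commutant} when
$$\W(T)=\{T\}'.$$
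Classical examples are the nonderogatory matrices, the injective unilateral weighted shifts \cite{SW} and the Volterra operator \cite{Sa}.

We study this property for composition operators $C_\varphi f=f\circ\varphi$. On $H^2(\DD)$, Lacruz, Le\'on-Saavedra, Petrovic and Rodr\'{\i}guez-Piazza \cite{LLSR} settled the case of all linear fractional symbols: the commutant is minimal exactly for non-periodic elliptic automorphisms, loxodromic maps and parabolic non-automorphisms. Bayart and Yao \cite{BY} carried their methods over to Dirichlet series.

Several variables were first considered by Bayart, Wang and Yao \cite{BWY}. They work with symbols linearized by a Koenigs map, $\sigma\circ\varphi=A\sigma$. Their main theorem assumes that the spectral radius $\rho(A)$ is less than $1$ and that five conditions (SK1)--(SK5) hold. It states that the commutant is then minimal if and only if $A$ satisfies two algebraic conditions, in which case we shall call $A$ \emph{admissible}. They apply it to the Fock space and the polydisc when $\rho(A)<1$, and to loxodromic maps of the ball. More recently, Wang and Yao \cite{WY} characterized the diagonal operators with a minimal commutant, and applied this to further composition operators on the Fock space.

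Our first result, Theorem \ref{thm:main}, removes the assumption $\rho(A)<1$ and replaces (SK1)--(SK5) by two boundedness conditions. It contains the main theorem of \cite{BWY} (see Remark \ref{rem:strong}). We then give a complete answer in each of the three settings of \cite{BWY}.
\begin{itemize}
\item On the Fock space, a bounded $C_{Az+b}$ has a minimal commutant if and only if $A$ is admissible (Theorem \ref{thm:fock}). This overlaps with the applications in \cite{WY}, and we claim no priority for the cases treated there.
\item On $H^2(\bd)$, we classify all linear fractional symbols (Theorem \ref{thm:ball}), which extends the theorem of \cite{LLSR} to every dimension. Besides the maps predicted by the Koenigs criterion, there is one more family. It consists of parabolic maps subject to a non-resonance condition modulo a logarithmic spiral.
\item On $H^2(\DD^d)$, a bounded $C_{Az+b}$ has a minimal commutant if and only if $A$ is admissible and $C_{Az+b}$ is power bounded (Theorem \ref{thm:polydisc}). In particular, admissibility is not sufficient for a general Koenigs system, even with a linear symbol (Example \ref{ex:polydisc}).
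\end{itemize}
We do not attempt to classify arbitrary holomorphic symbols on the ball or the polydisc.

\smallskip

{\bf Notation.} The letter $C$ denotes positive constants which may change from line to line, and $\varphi^{[n]}$ is the $n$-th iterate of $\varphi$. Products and powers of vectors, such as $tu$ or $\lambda^n$, are taken coordinatewise, whereas $\lambda^\gamma=\prod_j\lambda_j^{\gamma_j}$ for a multi-index $\gamma$. We write $\W_*(T)\subset\W(T)$ for the weak-star closure of $\alg(T)$. Whenever we prove that a commutant is minimal, we prove the stronger equality $\W_*(T)=\{T\}'$. Both properties are preserved by similarity and by transposition.

\section{Preliminaries}

\subsection{Families of operators}

By a \emph{normal functional} we mean a weak-star continuous linear functional on $\mathcal B(H)$. By the Hahn--Banach theorem, $X\in\W_*(T)$ if and only if every normal functional vanishing on $\alg(T)$ vanishes at $X$.

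\begin{lemma}\label{lem:family}
Let $(X_\omega)$ be a locally bounded family of operators, indexed by a subset of $\CC^k$. Assume that $\omega\mapsto\langle X_\omega f,g\rangle$ is continuous (resp.\ holomorphic) for all $f\in H$ and all $g$ in a total subset of $H$. Then so is $\omega\mapsto\Lambda(X_\omega)$, for every normal functional $\Lambda$.
\end{lemma}

\begin{proof}
The functionals $X\mapsto\langle Xf,g\rangle$ in question span a norm dense subspace of the predual of $\mathcal B(H)$.
\end{proof}

We shall apply this with $g$ representing a point evaluation or a Taylor coefficient.

\subsection{Weighted Sobolev spaces}

Fix $d\ge1$. For $m\in\ZZ_+$, let $L^2_m=L^2((0,\infty),t^m\,dt)$, and let $W_m$ be the space of functions $G\in H^d_{\rm loc}(0,\infty)$ with
$$\|G\|^2=\sum_{j=0}^d\int_0^\infty|G^{(j)}(t)|^2t^m\,dt<\infty.$$
Let $\mathcal E$ be the set of restrictions to $(0,\infty)$ of functions in $C_c^\infty(\RR)$, and let $M_\phi$ denote multiplication by $\phi$. By the Leibniz rule,
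\begin{equation}\label{eq:leibniz}
\|M_\phi\|_{W_m\to W_m}\le C\max_{j\le d}\|\phi^{(j)}\|_\infty,
\end{equation}
where $C$ depends only on $d$. Left translations are contractions of $L^2_m$, hence so is the operator
$$VF(t)=\int_0^\infty e^{-u}F(t+u)\,du.$$

\begin{lemma}\label{lem:sobolev}
{\rm(a)} The map $(1-\partial_t)^d:W_m\to L^2_m$ is an isomorphism with inverse $V^d$, and both norms are bounded in terms of $d$ only. Moreover, $\mathcal E$ is dense in $W_m$.

{\rm(b)} An operator on $W_m$ which commutes with every $M_\phi$, $\phi\in\mathcal E$, belongs to the weak-star closure of $\{M_\phi:\phi\in\mathcal E\}$. In particular, the identity belongs to this closure.
\end{lemma}

\begin{proof}
(a) Since $(VF)'=VF-F$, the function $G=V^dF$ solves $(1-\partial_t)^dG=F$ and satisfies $\|G^{(j)}\|_{L^2_m}\le2^j\|F\|_{L^2_m}$ for $j\le d$. The homogeneous equation has no nonzero solution in $L^2_m$. Finally, $V^d$ maps $C_c^\infty(0,\infty)$ into $\mathcal E$.

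(b) Let $X$ be such an operator. If $\chi\in\mathcal E$ equals $1$ near $0$, then $M_{\chi(\cdot/R)}\to I$ weak-star as $R\to\infty$, by \eqref{eq:leibniz}. So it is enough to treat $XM_\chi$ with $\chi\in\mathcal E$. Set $\theta=X\chi\in W_m$. For $G\in\mathcal E$ we have $XM_\chi G=XM_G\chi=\theta G$, hence $XM_\chi=M_\theta$.

Put $\kappa=d-(m+1)/2$. Taylor's formula at $1$ and the Cauchy--Schwarz inequality give, for $0\le j<d$ and $0<t\le1$,
\begin{equation}\label{eq:pointwise}
|G^{(j)}(t)|^2\le C\|G\|^2\Big(1+\int_t^1u^{2(\kappa-j)-1}\,du\Big).
\end{equation}

Assume first that $\kappa>0$. We claim that $\|\theta G\|\le C\|\theta\|\|G\|$ for all $\theta,G\in W_m$. We have to bound $\theta^{(l)}G^{(j)}$ in $L^2_m$ for $l+j\le d$. On $[1,\infty)$ this is immediate, since derivatives of order less than $d$ are bounded there. On $(0,1)$, the functions $\theta$ and $G$ are bounded by \eqref{eq:pointwise}, which settles the cases $l=0$ and $j=0$. Otherwise $1\le l,j<d$. With $\eta=1-\kappa/d$ we have $\max(j-\kappa,0)<j\eta$, so \eqref{eq:pointwise} gives $|G^{(j)}(t)|^2\le C\|G\|^2t^{-2j\eta+\veps}$ for some $\veps>0$, and similarly for $\theta^{(l)}$. Since $2d\eta=m+1$, the claim follows. By the density of $\mathcal E$, the operator $M_\theta$ is then a norm limit of operators $M_\phi$.

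Assume now that $\kappa\le0$. Let $\nu$ be smooth, with $\nu=1$ on $(-\infty,1]$ and $\nu=0$ on $[2,\infty)$. Put $\nu_R(t)=\nu(R^{-1}\log(1/t))$ for $R\ge1$. If $l\ge1$, then $\nu_R^{(l)}$ is supported in $[e^{-2R},e^{-R}]$ and bounded by $CR^{-1}t^{-l}$. By \eqref{eq:pointwise}, for $l\geq1$ and $l+j\le d$,
$$\int_0^\infty|\nu_R^{(l)}G^{(j)}|^2t^m\,dt\le\frac{C\|G\|^2}{R^2}\int_{e^{-2R}}^{e^{-R}}t^{2(d-l-j)-1}\Big(1+\log\frac1t\Big)dt\le C\|G\|^2 .$$
Thus the operators $M_{\nu_R}$ are uniformly bounded, and they tend weak-star to $I$. Replacing $\chi$ by $\chi\nu_R$, we may assume that $\chi$ has compact support in $(0,\infty)$. The same is then true of $\theta$, since $\theta=\phi\theta$ whenever $\phi\in\mathcal E$ and $\phi\chi=\chi$. The Sobolev space $H^d$ of a compact interval is a Banach algebra, so mollifying $\theta$ approximates $M_\theta$ in norm by operators $M_\phi$.
\end{proof}

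\section{Necessary conditions}

Let $H$ be a reproducing kernel Hilbert space of holomorphic functions on a domain $\mathcal U\subset\CC^d$, and let $\varphi$ be a holomorphic self-map of $\mathcal U$ such that $C_\varphi$ is bounded on $H$. Following \cite{BWY}, we call $(H,\varphi)$ a \emph{Koenigs system} if there are a matrix $A$ and a univalent map $\sigma:\mathcal U\to\CC^d$ such that
$$0\in\sigma(\mathcal U),\qquad \sigma\circ\varphi=A\sigma,\qquad\sigma^\alpha\in H\ \text{ for all }\alpha\in\ZZ_+^d.$$
We say that a matrix is \emph{admissible} if:
\begin{itemize}
\item all its Jordan blocks have size $1$, except possibly one of size $2$;
\item its eigenvalues $\lambda_1,\dots,\lambda_{\hat d}$, listed once for each Jordan block, are \emph{independent}, that is, they are nonzero and $\lambda^\gamma\ne1$ for all $\gamma\in\ZZ^{\hat d}\setminus\{0\}$.
\end{itemize}
The next result is \cite[Theorem 3.1]{BWY}, applied after transporting $H$ to $\sigma(\mathcal U)$.

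\begin{theorem}\label{thm:nec}
If $(H,\varphi)$ is a Koenigs system and $C_\varphi$ has a minimal commutant, then $A$ is admissible.
\end{theorem}

We need two more obstructions. The first is standard; the use of invariant multipliers goes back at least to \cite{Co}.

\begin{lemma}\label{lem:scalar}
If $X\in\W(T)$, then $X$ acts as a scalar on each eigenspace of $T$, and $X^*$ acts as a scalar on each eigenspace of $T^*$. In particular, $C_\varphi$ does not have a minimal commutant on a Hardy space if $h\circ\varphi=h$ for some nonconstant bounded holomorphic function $h$.
\end{lemma}

\begin{proof}
Every line in an eigenspace of $T$ is invariant under $\W(T)$, and likewise for the adjoints. Multiplication by $h$ commutes with $C_\varphi$ but does not preserve the line of constants.
\end{proof}

The second rests on the dominating sequence argument of Brown, Shields and Zeller \cite{BSZ}.

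\begin{lemma}\label{lem:wolff}
Let $(f_j)_{j\ge0}$ be unit vectors lying in pairwise orthogonal $T$-invariant subspaces. Let $(\zeta_j)_{j\ge0}$ be a sequence in $R\DD$ whose closure contains an annulus $\{R_0<|\zeta|<R\}$. Assume that $Tf_0=\zeta_0f_0$. Assume also that, for each $j\ge1$, the map $p\mapsto\langle p(T)f_j,f_j\rangle$ extends from the polynomials to a weak-star continuous functional $\Lambda_j$ on $H^\infty(R\DD)$ with
$$|\Lambda_j(h)-h(\zeta_j)|\le\tfrac12\|h\|_\infty.$$
Then no $X\in\W(T)$ satisfies $Xf_0=f_0$ and $Xf_j=0$ for all $j\ge1$.
\end{lemma}

\begin{proof}
We have $\sup_{j\ge1}|\Lambda_j(h)|\ge\frac12\|h\|_\infty$. So the operator $a\mapsto\sum_{j\ge1}a_j\Lambda_j$, from $\ell^1$ to the predual of $H^\infty(R\DD)$, has an adjoint which is bounded below, and it is therefore onto. Choose $a\in\ell^1$ with $\sum_{j\ge1}a_j\Lambda_j(h)=h(\zeta_0)$ for all $h$, and put $a_0=-1$. Write $a_j=b_j\overline{c_j}$ with $b,c\in\ell^2$, and set $f=\sum_jb_jf_j$ and $g=\sum_jc_jf_j$. Then $\langle p(T)f,g\rangle=0$ for all polynomials $p$, whereas an operator $X$ as in the statement has $\langle Xf,g\rangle=-1$.
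\end{proof}

\section{A sufficient condition}

\subsection{Regular Koenigs systems}

Let $(H,\varphi)$ be a Koenigs system. For a matrix $B$, define $D_B$ by
$$(D_Bf)\circ\sigma^{-1}=f\circ\sigma^{-1}\circ B\quad\text{near }0,$$
and set $\|D_B\|=\infty$ if this does not define a bounded operator on $H$. When $B\sigma(\mathcal U)\subset\sigma(\mathcal U)$, this is composition with $\sigma^{-1}\circ B\circ\sigma$. In particular, $D_A=C_\varphi$.

Let $\Pi$ be the spectral projection of $A$ corresponding to the eigenvalues in $\DD$, and let $\Pi'=I-\Pi$. We call the system \emph{regular} if the following conditions hold.
\begin{enumerate}
\item[(R1)] For some $\veps>0$,
$$\sup\big\{\|D_{A^n\Pi'+B\Pi}\|:\ n\ge0,\ B\in\alg(A),\ \|B\|\le\veps\big\}<\infty.$$
\item[(R2)] The function $\omega\mapsto\|D_{\Pi'+\omega\Pi}\|$ is locally bounded on some domain $\Omega\subset\CC$ containing $0$, and it is bounded along some sequence of points of $\Omega$ tending to $1$.
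\end{enumerate}

\subsection{The main criterion and its proof}

\begin{theorem}\label{thm:main}
Let $(H,\varphi)$ be a regular Koenigs system. Then $C_\varphi$ has a minimal commutant if and only if $A$ is admissible.
\end{theorem}

By Theorem \ref{thm:nec}, only sufficiency has to be proved. So let $A$ be admissible. We use $\sigma$ as a coordinate system, so that $\varphi=A$ and $H$ contains the polynomials. Applying (R1) to linear forms shows that $(A^n\Pi')$ is bounded. After a linear change of variables we may therefore write
$$A(u,v)=\big(\lambda u,\ \Delta(\mu)(I+N)v\big),\qquad\lambda\in\TT^p,\quad\mu\in\DD^q,$$
with the following conventions. If $A$ is diagonalizable, then $v\in\CC^q$, $\Delta(x)=\diag(x_1,\dots,x_q)$, $N=0$, and we put $\partial=0$. Otherwise $v\in\CC^{q+1}$ and
$$\Delta(x)=\diag(x_1,\dots,x_q,x_q),\qquad Nv=(0,\dots,0,v_q),\qquad\partial=v_q\frac{\partial}{\partial v_{q+1}}.$$

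For $\beta=(\alpha,\gamma)\in\ZZ_+^p\times\ZZ_+^q$, let $\mathcal P_\beta$ be the span of the monomials which are multiplied by $t^\alpha x^\gamma$ under the substitution $(u,v)\mapsto(tu,\Delta(x)v)$. Let $E_\beta$ be the projection of $H$ onto $\mathcal P_\beta$ given by the Taylor expansion at $0$; it is bounded. On $\mathcal P_\beta$, the operator $\partial$ is a single nilpotent Jordan block, of size at most $|\gamma|+1$.

Let $\Phi(t,x,y)=D_B$, where $B(u,v)=(tu,\Delta(x)(I+yN)v)$. Then $C_\varphi^n=\Phi(\lambda^n,\mu^n,n)$ and, as formal power series,
\begin{equation}\label{eq:formal}
\Phi(t,x,y)f=\sum_{\beta=(\alpha,\gamma)}t^\alpha x^\gamma e^{y\partial}E_\beta f.
\end{equation}
These matrices $B$ commute with $A$, which is nonderogatory, so they lie in $\alg(A)$. By (R1), there is $\delta>0$ such that $\Phi(t,x,y)$ is uniformly bounded for $t\in\{\lambda^n:n\geq0\}$ and $(1+|y|)\max_i|x_i|<3\delta$. The sequence $(\lambda^n)$ is dense in $\TT^p$ by Kronecker's theorem. Taking weak limits, we see that the same bound holds for all $t\in\TT^p$.

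Let $\Lambda$ be any normal functional. By Lemma \ref{lem:family}, $\Lambda(\Phi(t,x,y))$ is continuous on this set of parameters and holomorphic in $(x,y)$. Hence, on this set,
\begin{equation}\label{eq:expansion}
\Lambda(\Phi(t,x,y))=\sum_{\gamma,j}a_{\gamma,j}(t)x^\gamma y^j,\qquad a_{\gamma,j}\in C(\TT^p),\quad|a_{\gamma,j}|\le C\delta^{-|\gamma|}.
\end{equation}
The Fourier--Taylor coefficients of $\Phi$ are weak-star integrals, and \eqref{eq:formal} identifies them. We get
\begin{equation}\label{eq:fourier}
\widehat{a_{\gamma,j}}(\alpha)=\frac1{j!}\Lambda(\partial^jE_{(\alpha,\gamma)})\ \text{ if }\alpha\in\ZZ_+^p,\qquad\widehat{a_{\gamma,j}}(\alpha)=0\ \text{ otherwise}.
\end{equation}
In particular, $a_{\gamma,j}=0$ for $j>|\gamma|$.

\begin{proposition}\label{prop:blocks}
All the operators $\partial^jE_\beta$ belong to $\W_*(C_\varphi)$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be a normal functional vanishing on $\alg(C_\varphi)$. By \eqref{eq:fourier}, it suffices to show that all the $a_{\gamma,j}$ vanish. Suppose not. Among the pairs $(\gamma,j)$ with $a_{\gamma,j}\ne0$, choose $(\gamma_0,j_0)$ for which $r=|\mu^{\gamma_0}|$ is maximal and, subject to this, $j_0$ is maximal. For large $n$, \eqref{eq:expansion} gives
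$$0=\sum_\gamma\sum_{j\le|\gamma|}a_{\gamma,j}(\lambda^n)\,\mu^{n\gamma}n^j.$$
Let $\theta\in(0,1)$ satisfy $|\mu_i|\le\theta$ for all $i$, and choose $k$ with $\theta^k<r$. The terms with $|\gamma|\ge k$ contribute at most
$$C\sum_{|\gamma|\ge k}(|\gamma|+1)(n\theta^n/\delta)^{|\gamma|}=O\big((n\theta^n)^k\big)=o(r^n).$$
Only finitely many terms remain. Dividing by $\mu^{n\gamma_0}n^{j_0}$, we find that
$$\sum_{|\mu^\gamma|=r}\mu^{n(\gamma-\gamma_0)}a_{\gamma,j_0}(\lambda^n)\longrightarrow0 .$$
Multiply by $\lambda^{-n\alpha}$, where $\alpha\in\ZZ^p$, and take Ces\`aro means in $n$. These means converge to $\widehat{a_{\gamma_0,j_0}}(\alpha)$. Indeed, by uniform approximation it is enough to check this when the $a_{\gamma,j_0}$ are trigonometric polynomials, and by independence $\lambda^{\alpha'-\alpha}\mu^{\gamma-\gamma_0}=1$ only if $(\alpha',\gamma)=(\alpha,\gamma_0)$. Hence $a_{\gamma_0,j_0}=0$, a contradiction.
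\end{proof}

The last step, analytic continuation along dilations, follows the scheme of \cite{LLSR,BY,BWY}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X\in\{C_\varphi\}'$ and let $\Lambda$ be a normal functional vanishing on $\alg(C_\varphi)$. By Proposition \ref{prop:blocks}, $X$ commutes with $E_\beta$ and with $\partial E_\beta$. As $\partial$ is a single Jordan block on $\mathcal P_\beta$, the operator $XE_\beta$ is a linear combination of the $\partial^jE_\beta$. Thus $\Lambda(XE_\beta)=0$ for all $\beta$.

Applying \eqref{eq:expansion} and \eqref{eq:fourier} to the functional $Y\mapsto\Lambda(XY)$, we get $\Lambda(X\Phi(t,x,0))=0$ for all $t$ and all small $x$. In particular, the function $\omega\mapsto\Lambda(XD_{\Pi'+\omega\Pi})$ vanishes near $0$. By (R2) and Lemma \ref{lem:family}, it is holomorphic on $\Omega$, hence identically zero, and it tends to $\Lambda(X)$ along a sequence converging to $1$. So $\Lambda(X)=0$.
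\end{proof}

\begin{remark}\label{rem:strong}
Theorem \ref{thm:main} contains \cite[Theorem 4.3]{BWY}, and only (SK2) and (SK5) are needed for this. Let $A$ be admissible with $\rho(A)<1$, so that $\Pi=I$.

Condition (SK5) provides a domain containing $[0,1)$ on which $\omega\mapsto D_{\omega I}$ is weakly holomorphic, with bounded norm on $[0,1)$. This implies (R2).

Condition (SK2) says that, in each linear coordinate system, the term of index $\alpha$ in the Taylor expansion of $f$ has norm at most $C^{|\alpha|+1}\|f\|$. Let $\pi_n$ be the projection onto the terms of degree $n$. We deduce that $\|D_B\pi_n\|\le C^{n+1}$, uniformly for the matrices $B$ which are diagonal in a given basis and have unimodular eigenvalues. Now $I+N$ is a product of two involutions, and for $|y|=1$ it is conjugate to $I+yN$ by a diagonal unitary matrix. So a bound of the same form holds for $B=\Delta(x)+yN$ when $|x_i|=|y|=1$. By the maximum principle it holds when $|x_i|,|y|\le1$. By homogeneity, $\sum_nD_B\pi_n$ converges uniformly for small $B\in\alg(A)$, which gives (R1).
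\end{remark}

\section{Application to the Fock space}

\subsection{Framework}

The Fock space $\mathcal F(\CC^d)$ consists of the entire functions which are square integrable with respect to $e^{-|z|^2/2}dA(z)$. By \cite{CMS}, $C_\varphi$ is bounded on it if and only if $\varphi(z)=Az+b$, where $\|A\|\le1$ and $\langle A\zeta,b\rangle=0$ whenever $|A\zeta|=|\zeta|$. The norm formula of \cite{CMS} gives
\begin{equation}\label{eq:focknorm}
\|C_{Az+b}\|\le\exp\Big(\frac{|b|^2}{4(1-\|A\|^2)}\Big)\qquad\text{if }\|A\|<1.
\end{equation}

We shall use several times the following elementary fact. A contraction of $\CC^d$ is reduced by an orthogonal decomposition $\CC^d=E_u\oplus E_s$, where its restriction to $E_u$ is unitary and its restriction to $E_s$ has spectral radius less than $1$.

\subsection{The characterization}

\begin{theorem}\label{thm:fock}
Let $\varphi(z)=Az+b$ induce a bounded composition operator on $\mathcal F(\CC^d)$. Then $C_\varphi$ has a minimal commutant if and only if $A$ is admissible.
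\end{theorem}

\begin{proof}
The boundedness criterion gives $b\in E_s$, so $\varphi$ has a fixed point $\xi\in E_s$. With $\sigma(z)=z-\xi$ we have a Koenigs system. On $\mathcal F(\CC^d)=\mathcal F(E_u)\otimes\mathcal F(E_s)$, the operator $D_{A^n\Pi'+B\Pi}$ is the tensor product of a unitary operator and of the composition with $v\mapsto Bv+(I-B)\xi$. So \eqref{eq:focknorm} yields (R1), as well as
$$\|D_{\Pi'+\omega\Pi}\|\le\exp\Big(\frac{|1-\omega|^2|\xi|^2}{4(1-|\omega|^2)}\Big),\qquad\omega\in\DD.$$
This is locally bounded on $\DD$ and bounded on $[0,1)$, so (R2) holds. Apply Theorem \ref{thm:main}.
\end{proof}

This answers the question on the Fock space raised in \cite[Remark 5.3]{BWY}. The same conditions on $A$ characterize the cyclicity of $C_\varphi$, by \cite{BT}.

\section{The Hardy spaces of the ball and of the polydisc}

\subsection{The ball: statement}

A linear fractional self-map of $\bd$ is a self-map of the form $\varphi(\zeta)=(A\zeta+b)/(1+\langle\zeta,a\rangle)$ with $|a|<1$; see \cite{CM}. Jury \cite{Ju} proved that, on $H^2(\bd)$,
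\begin{equation}\label{eq:jury}
\|C_\varphi\|\le\Big(\frac{1+|\varphi(0)|}{1-|\varphi(0)|}\Big)^{d/2}.
\end{equation}
In particular, conjugating $\varphi$ by an automorphism replaces $C_\varphi$ by a similar operator.

The Cayley transform $(z,w)\mapsto\big(\frac{z-1}{z+1},\frac{2w}{z+1}\big)$ maps the Siegel half-space
$$\HH=\{(z,w)\in\CC\times\CC^{d-1}:\ \re z>|w|^2\}$$
onto $\bd$. We write $\mathcal H$ for the space $H^2(\bd)$ transported to $\HH$. Affine self-maps of $\HH$ correspond to linear fractional self-maps of $\bd$, so they act boundedly on $\mathcal H$.

\begin{theorem}\label{thm:ball}
Let $\varphi$ be a linear fractional self-map of $\bd$. Then $C_\varphi$ has a minimal commutant on $H^2(\bd)$ if and only if one of the following holds.
\begin{itemize}
\item[(a)] The map $\varphi$ has a fixed point $\xi\in\bd$, it has no fixed point on $\partial\bd$, and $\varphi'(\xi)$ is admissible.
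\item[(b)] The map $\varphi$ is biholomorphically conjugate to a self-map of $\HH$ of the form
\begin{equation}\label{eq:parabolic}
\psi(z,w)=\big(z+c,\ w_0+B(w-w_0)\big),
\end{equation}
where $\re c>0$, the matrix $B$ is diagonalizable, its eigenvalues $\lambda_1,\dots,\lambda_{d-1}$ lie in $\DD\setminus\{0\}$, and
\begin{equation}\label{eq:spiral}
\lambda^\gamma\notin\{e^{\tau c}:\tau\in\RR\}\qquad\text{for all }\gamma\in\ZZ^{d-1}\setminus\{0\}.
\end{equation}
\end{itemize}
\end{theorem}

For $d=1$ we recover the theorem of \cite{LLSR}. For $d=2$, the map $(z,w)\mapsto(z+1,\lambda w)$, with $|\lambda|\le1$, gives a minimal commutant exactly when $0<|\lambda|<1$ and $(\arg\lambda)/\pi$ is irrational. The proof occupies the next three subsections.

\subsection{Maps with an interior fixed point}

We may assume that $\varphi(\zeta)=A\zeta/(1+\langle\zeta,a\rangle)$. Then $\|A\|\le1$ by the Schwarz lemma.

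Suppose first that $A$ has a unimodular eigenvalue, with unit eigenvector $e$. On the sphere we have $|A\zeta|\le|1+\langle\zeta,a\rangle|$. Taking for $\zeta$ the unimodular multiples of $e$ gives $\langle e,a\rangle=0$. If $a\ne0$, then taking $\zeta=\sqrt{1-\veps^2}\,e-\veps a/|a|$ gives $\sqrt{1-\veps^2}\le1-\veps|a|$, which fails for small $\veps>0$. So $\varphi$ is linear. The projection $\Pi$ is orthogonal, and \eqref{eq:jury} shows that the system is regular, with $\sigma$ the identity and $\Omega=\DD$. An admissible matrix fixes no nonzero vector, so Theorem \ref{thm:main} proves Theorem \ref{thm:ball} in this case.

Suppose now that $\rho(A)<1$. As in \cite{CM}, put $P=(I-A^*)^{-1}a$ and $\sigma(\zeta)=\zeta/(1+\langle\zeta,P\rangle)$. Then
\begin{equation}\label{eq:hyperplane}
1+\langle\varphi(\zeta),P\rangle=\frac{1+\langle\zeta,P\rangle}{1+\langle\zeta,a\rangle}\qquad\text{and}\qquad\sigma\circ\varphi=A\sigma.
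\end{equation}
The hyperplane $\{1+\langle\zeta,P\rangle=0\}$ is invariant and all orbits in $\bd$ tend to $0$, so $|P|\le1$.

The case $|P|<1$ is that of \cite[Theorem 6.1]{BWY}. Here $\varphi$ has no fixed point on the sphere, and $\sigma(\bd)$ is an ellipsoid containing $0$. By \eqref{eq:jury}, $\|D_B\|\le1$ whenever $B\sigma(\bd)\subset\sigma(\bd)$. So the system is regular, with $\Omega=\{\omega:\omega\overline{\sigma(\bd)}\subset\sigma(\bd)\}$, and Theorem \ref{thm:main} applies.

It remains to treat $|P|=1$, say $P=-e_1$. By \eqref{eq:hyperplane}, $\varphi(e_1)=e_1$, so we must show that the commutant is not minimal. We have $Ae_1=\mu e_1$ with $\mu\neq0$, and
$$\sigma(\bd)=\{(z,w):|w|^2<1+2\re z\}.$$
Since $A$ preserves the half-plane $\{ze_1:\re z>-1/2\}$, we get $0<\mu<1$.

For $f\in H^2(\bd)$, let $F(x)=f(\sigma^{-1}(xe_1))=f(\frac{x}{1+x}e_1)$. Recall that $|f(\zeta)|\le\|f\|(1-|\zeta|^2)^{-d/2}$. Cauchy's estimates on the discs of centre $x\geq0$ and radius $(1+x)/4$ give $|F^{(d+1)}(x)|\le C\|f\|(1+x)^{-d/2-1}$. Hence
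$$\ell_\tau(f)=\int_0^\infty x^{i\tau}F^{(d+1)}(x)\,dx,\qquad\tau\in\RR,$$
is a bounded functional. It is nonzero, as one sees by testing it on the bounded function $e^{-\sigma_1}$. For $0<r<1$, the operator $D_{rI}$ is a linear fractional composition operator commuting with $C_\varphi$, and
$$\ell_\tau\circ C_\varphi=\mu^{d-i\tau}\ell_\tau,\qquad\ell_\tau\circ D_{rI}=r^{d-i\tau}\ell_\tau.$$
Take $\tau=0$ and $\tau=2\pi/\log\mu$, with $r=\sqrt\mu$. We obtain two vectors in one eigenspace of $C_\varphi^*$ on which $D_{rI}^*$ acts by opposite nonzero scalars. By Lemma \ref{lem:scalar}, the commutant is not minimal.

\subsection{Maps without an interior fixed point: necessity}

We first reduce $\varphi$ to a normal form; such forms are due to \cite{BCD,Ba}. By the Denjoy--Wolff theorem \cite{Ma}, $\varphi$ fixes a point of the sphere, say $e_1$, and maps each horosphere at $e_1$ into itself. The numerator of $1-\varphi_1$ is affine, vanishes at $e_1$ and has no zero in $\bd$. It is therefore a multiple of $1-\zeta_1$, and so the corresponding self-map $\psi$ of $\HH$ is affine. Looking at $\psi(z,0)$ for large $z$, and using the horospheres, we get
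$$\psi(z,w)=\big(\mu z+2\langle w,b\rangle+c,\ Bw+e\big),\qquad\mu\ge1.$$
Since $\psi$ is a self-map,
\begin{equation}\label{eq:selfmap}
|Bw+e|^2\le\mu|w|^2+2\re\langle w,b\rangle+\re c\qquad(w\in\CC^{d-1}).
\end{equation}
In particular, $\|B\|^2\le\mu$. We also note that, by the Cauchy--Schwarz inequality, a map $(z,w)\mapsto(z+s,B'w+e')$ sends $\HH$ into itself as soon as
\begin{equation}\label{eq:criterion}
\|B'\|<1\qquad\text{and}\qquad\re s\ge|e'|^2/(1-\|B'\|^2).
\end{equation}

We now assume that $C_\psi$ has a minimal commutant on $\mathcal H$, and we prove (b).

\medskip\noindent{\bf Fact 1.} $\mu=1$.

\begin{proof}
If $\mu>1$, then $\mu$ is not an eigenvalue of $B^*$. So we can solve $\ell\circ\psi=\mu\ell$ with $\ell=z+\langle w,b'\rangle+c'$. The function $\re\ell$ is bounded below on $\HH$, and it equals $\mu^{-n}\re\ell\circ\psi^{[n]}$. Thus $\re\ell\ge0$, and $\re\ell>0$ by the open mapping theorem. Now $h=\ell^{2\pi i/\log\mu}$ is bounded, nonconstant and invariant, which contradicts Lemma \ref{lem:scalar}.
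\end{proof}

Hence $B$ is a contraction, and we decompose $\CC^{d-1}=E_u\oplus E_s$ accordingly. The maps $\tau_v(z,w)=(z+2\langle w,v\rangle+|v|^2,w+v)$ are automorphisms of $\HH$. Since $\CC^{d-1}=\ker(I-B)\oplus\operatorname{ran}(I-B)$, we may conjugate by one of them and assume that $Be=e$. Then \eqref{eq:selfmap}, restricted to $E_u$, gives $b-e\in E_s$. Let $w_0\in E_s$ solve $(I-B^*)w_0=b-e$. Replacing $\psi$ by $\tau_{w_0}\circ\psi\circ\tau_{w_0}^{-1}$, we arrive at
$$\psi(z,w)=\big(z+2\langle w,e\rangle+c,\ w_0+B(w-w_0)+e\big),\qquad Be=e,\quad w_0\in E_s.$$

\noindent{\bf Fact 2.} $e=0$ and $\re c>0$.

\begin{proof}
Suppose that $e=(k,0,\dots,0)$ with $k>0$, and put $\ell=z-w_1^2$. Then $\re\ell>2(\im w_1)^2$ on $\HH$, and
$$\ell\circ\psi=\ell+c-k^2,\qquad w_1\circ\psi=w_1+k.$$
So $e^{-\ell}$ and $e^{-\ell+2\pi iw_1/k}$ are bounded eigenfunctions of $C_\psi$ with the same eigenvalue. The automorphism $\tau_{e/2}$ commutes with $\psi$. It fixes the first function and changes the sign of the second, which contradicts Lemma \ref{lem:scalar}.

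Thus $e=0$ and $\psi$ has the form \eqref{eq:parabolic}. Looking at the slice $w=w_0$, we see that $\re c\ge0$, and that $c\ne0$ because $\psi$ has no fixed point. If $\re c=0$, then $e^{-2\pi z/|c|}$ is bounded and invariant, which is again impossible.
\end{proof}

Note that $e^{-tz}q(w)$ is bounded on $\HH$ for every $t>0$ and every polynomial $q$. Below, $L_1,L_2,\dots$ denote linearly independent affine functions of $w$ vanishing at $w_0$.

\medskip\noindent{\bf Fact 3.} $B$ is invertible and diagonalizable, and \eqref{eq:spiral} holds.

\begin{proof}
Composition $S$ with $(z,w)\mapsto(z+1,w)$ commutes with $C_\psi$. If $B$ is singular, choose $L_1$ with $L_1\circ\psi=0$. Then $e^{-z}L_1$ and $e^{-2z}L_1$ lie in $\ker C_\psi$, and $S$ is not scalar on their span. This contradicts Lemma \ref{lem:scalar}.

If $B$ is invertible but not diagonalizable, then $d\ge3$. We can choose $L_1,L_2$ and an eigenvalue $\lambda_1$ with $L_1\circ\psi=\lambda_1L_1$ and $L_2\circ\psi=\lambda_1(L_2+L_1)$. The function $z$ corresponds to $(1+\zeta_1)/(1-\zeta_1)$, which belongs to $H^2(\bd)$ for $d\ge3$. So
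$$f_1=e^{-z}L_1\qquad\text{and}\qquad f_2=e^{-z}(zL_1-cL_2)$$
belong to $\mathcal H$. Both are eigenvectors of $C_\psi$ for the eigenvalue $\lambda_1e^{-c}$, but $Sf_2=e^{-1}(f_2+f_1)$. This is again a contradiction.

We may therefore choose $L=(L_1,\dots,L_{d-1})$ with $L\circ\psi=\lambda L$. For $(s,x)\in\CC\times\CC^{d-1}$, let
\begin{equation}\label{eq:psisx}
\psi_{s,x}(z,w)=\big(z+s,\ L^{-1}(xL(w))\big).
\end{equation}
These maps commute with $\psi=\psi_{c,\lambda}$. By \eqref{eq:criterion}, they are self-maps of $\HH$ when $x$ is small and $\re s$ is large. Suppose that $\lambda^{\alpha-\beta}=e^{\tau c}$, with $\alpha\ne\beta$ in $\ZZ_+^{d-1}$ and $\tau\in\RR$. For $t>|\tau|$, the functions $e^{-tz}L^\alpha$ and $e^{-(t-\tau)z}L^\beta$ lie in the same eigenspace of $C_\psi$. Composition with $\psi_{s,x}$ multiplies them by $e^{-ts}x^\alpha$ and $e^{-(t-\tau)s}x^\beta$ respectively. These numbers differ for a suitable small $x$, which contradicts Lemma \ref{lem:scalar}.
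\end{proof}

\noindent{\bf Fact 4.} $B$ has no unimodular eigenvalue.

\begin{proof}
Suppose that $|\lambda_1|=1$. In suitable orthonormal coordinates, $w_1\circ\psi=\lambda_1w_1$ and $\psi$ commutes with the rotations of $w_1$. These rotations act unitarily on $\mathcal H$. So $\mathcal H=\bigoplus_{n\ge0}\mathcal H_n$ orthogonally, where $\mathcal H_n$ is the $C_\psi$-invariant subspace of functions homogeneous of degree $n$ in $w_1$.

For $t_n>0$, let $f_n\in\mathcal H_n$ be the normalization of $e^{-t_nz}w_1^n$. It is an eigenvector with eigenvalue $\zeta_n=\lambda_1^ne^{-t_nc}$. By \eqref{eq:spiral}, $\lambda_1$ is not a root of unity, so we can choose the $t_n$ in such a way that $(\zeta_n)$ is dense in $\DD$. Apply Lemma \ref{lem:wolff} with $R=1$ and $\Lambda_n(h)=h(\zeta_n)$. It shows that the orthogonal projection onto $\mathcal H_0$ is not in $\W(C_\psi)$, although it commutes with $C_\psi$.
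\end{proof}

Facts 1--4 prove that (b) is necessary.

\subsection{Maps without an interior fixed point: sufficiency}

Assume (b). We start with the diagonal map $\psi_0(z,w)=(z+c,\lambda w)$, for which we use a Sobolev model. In one variable, such a model is due to Montes-Rodr\'{\i}guez, Ponce-Escudero and Shkarin \cite{MPS}. The spirals that appear below are those of the spectral analysis in \cite{Ba}.

\begin{proposition}\label{prop:diagonal}
The operator $T_0=C_{\psi_0}$ on $\mathcal H$ satisfies $\W_*(T_0)=\{T_0\}'$.
\end{proposition}

\begin{proof}
Up to a constant, $f\mapsto(z+1)^{-d}f$ is a unitary map from $\mathcal H$ onto the Hardy space of $\HH$, whose norm is given by
$$\|F\|^2=\sup_{\veps>0}\int_{\CC^{d-1}}\int_\RR|F(|w|^2+\veps+iy,w)|^2\,dy\,dA(w).$$
For $\beta\in\ZZ_+^{d-1}$, put $m(\beta)=|\beta|+d-1$. The integral $\int|w^\beta|^2e^{-2t|w|^2}dA(w)$ is a constant multiple of $t^{-m(\beta)}$. So, by the Paley--Wiener theorem for $\HH$ \cite{OV}, $\mathcal H$ is the orthogonal sum over $\beta$ of the spaces of functions
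$$f=w^\beta(z+1)^d\int_0^\infty e^{-tz}h(t)\,dt,\qquad h\in L^2(t^{-m(\beta)}dt),$$
and on each of them $\|f\|$ is a constant multiple of $\|h\|$.

We have $\frac{z+c+1}{z+1}=1+\frac c{z+1}$, and division by $z+1$ corresponds to convolution of $h$ with $e^{-t}$. For the pairing $\int hF\,dt$, the transpose of this convolution is $V$. Hence the transpose of $T_0$ acts on $L^2_{m(\beta)}$ by $F\mapsto\lambda^\beta e^{-ct}(I+cV)^dF$. If $F=(1-\partial_t)^dG$ with $G\in W_{m(\beta)}$, then
$$e^{-ct}(I+cV)^dF=e^{-ct}(1+c-\partial_t)^dG=(1-\partial_t)^d(e^{-ct}G).$$
By Lemma \ref{lem:sobolev}(a), the transpose of $T_0$ is therefore similar to
$$\mathcal M=\bigoplus_\beta M_{\lambda^\beta e^{-ct}}\quad\text{on}\quad\bigoplus_\beta W_{m(\beta)}.$$
It suffices to prove that $\W_*(\mathcal M)=\{\mathcal M\}'$.

Let $\Gamma_\beta=\{\lambda^\beta e^{-ct}:t\ge0\}$ and $K=\{0\}\cup\bigcup_\beta\Gamma_\beta$. By \eqref{eq:spiral}, these spirals are pairwise disjoint. Their lengths are at most $|c|/\re c$, and only finitely many of them leave any given neighbourhood of $0$. So $K$ is compact and has empty interior. Its complement is connected, because a point $\zeta\notin K$ is joined to infinity outside $K$ by the curve $\zeta e^{ct}$, $t\ge0$.

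Fix $\beta$ and $\phi\in\mathcal E$. Define $\Psi$ on $K$ by $\Psi(\lambda^\beta e^{-ct})=\phi(t)$, and by $\Psi=0$ outside $\Gamma_\beta$. The derivatives $\Psi^{(j)}$ with respect to $\zeta$, taken along the spirals, are continuous on $K$ and vanish near $0$. By Mergelyan's theorem, there are polynomials $p_n$, vanishing to order $d$ at $0$, such that $p_n^{(d)}\to\Psi^{(d)}$ uniformly on $K$. Integrating from $0$ along the spirals, we get $p_n^{(j)}\to\Psi^{(j)}$ uniformly on $K$ for all $j\le d$. By the chain rule and \eqref{eq:leibniz}, $p_n(\mathcal M)$ converges in norm to the operator which equals $M_\phi$ on the summand of index $\beta$ and $0$ on the others.

These operators therefore lie in $\W_*(\mathcal M)$. By Lemma \ref{lem:sobolev}(b), so does the projection $Q_\beta$ onto that summand. If $X\in\{\mathcal M\}'$, then $X$ commutes with all of them, and the same lemma gives $XQ_\beta\in\W_*(\mathcal M)$. Summing over $\beta$, we obtain $X\in\W_*(\mathcal M)$.
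\end{proof}

We now pass to $T=C_\psi$, with $L$ as in \eqref{eq:psisx}. Put
$$g_1(z,w)=\big(z+s_0,\ L^{-1}(\veps w)\big),\qquad g_2(z,w)=\big(z+nc-s_0,\ \veps^{-1}\lambda^nL(w)\big).$$
By \eqref{eq:criterion}, both are self-maps of $\HH$ if we choose first $\veps>0$ small, then $s_0>0$ large, and then $n$ large. They satisfy $\psi\circ g_1=g_1\circ\psi_0$, $g_2\circ\psi=\psi_0\circ g_2$ and $g_1\circ g_2=\psi^{[n]}$. With $U_i=C_{g_i}$, this reads
$$U_1T=T_0U_1,\qquad TU_2=U_2T_0,\qquad U_2U_1=T^n.$$
If $Y\in\{T\}'$, then $U_1YU_2$ commutes with $T_0$, so it lies in $\W_*(T_0)$ by Proposition \ref{prop:diagonal}. Since $U_2\,p(T_0)\,U_1=p(T)T^n$ for every polynomial $p$, we deduce that
\begin{equation}\label{eq:transfer}
T^{2n}Y=U_2(U_1YU_2)U_1\in\W_*(T).
\end{equation}

Let $\Sigma$ be the set of pairs $(s,x)$ such that $\psi_{s,x}(\HH)\subset\HH$. It is convex, because $\HH$ is convex and $\psi_{s,x}$ depends affinely on $(s,x)$. It has nonempty interior, and it contains the parameter $(0,(1,\dots,1))$ of the identity.

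Let $X\in\{T\}'$ and let $\Lambda$ be a normal functional vanishing on $\alg(T)$. By \eqref{eq:jury} and Lemma \ref{lem:family}, the function $F(s,x)=\Lambda(XC_{\psi_{s,x}})$ is continuous on $\Sigma$ and holomorphic in its interior. Applying \eqref{eq:transfer} to $Y=XC_{\psi_{s,x}}$ gives
$$F(s+2nc,\lambda^{2n}x)=0\qquad\text{for all }(s,x)\in\Sigma.$$
So $F$ vanishes on a nonempty open subset of $\Sigma$, hence on all of $\Sigma$. In particular, $\Lambda(X)=0$. This completes the proof of Theorem \ref{thm:ball}.\qed

\subsection{The polydisc}

\begin{theorem}\label{thm:polydisc}
Let $\varphi(z)=Az+b$ be a self-map of $\DD^d$ such that $C_\varphi$ is bounded on $H^2(\DD^d)$. Then $C_\varphi$ has a minimal commutant if and only if $A$ is admissible and $C_\varphi$ is power bounded.
\end{theorem}

\begin{proof}
\emph{Step 1: maps without a fixed point in $\DD^d$.} Here $C_\varphi$ is not power bounded. Otherwise the reproducing kernels at the points $\varphi^{[n]}(0)$ would be bounded, so this orbit would stay in a compact convex subset of $\DD^d$, and its Ces\`aro means would cluster at a fixed point.

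By Brouwer's theorem, $\varphi$ has a fixed point $\xi\in\partial(\DD^d)$. The affine functions $\ell$ with $\ell(\xi)=0$, $\re\ell(0)=1$ and $\re\ell\ge0$ on $\DD^d$ form a nonempty compact convex set, and all of them have $\re\ell>0$ on $\DD^d$. The map $\ell\mapsto(\ell\circ\varphi)/\re\ell(\varphi(0))$ preserves this set. By Brouwer's theorem again, $\ell\circ\varphi=\mu\ell$ for one such $\ell$ and some $\mu>0$. Apply Lemma \ref{lem:scalar} with $h=e^{-\ell}$ if $\mu=1$, and with $h=\ell^{2\pi i/\log\mu}$ otherwise. It shows that the commutant is not minimal.

\smallskip

\emph{Step 2: the structure of $\varphi$.} From now on $\varphi$ fixes a point $\xi\in\DD^d$, so that $\sigma(z)=z-\xi$ is a Koenigs map. By Theorem \ref{thm:nec}, we may assume that $A=(a_{jk})$ is admissible. The matrix $A$ is power bounded. Let $\lambda_1,\dots,\lambda_p$ be its unimodular eigenvalues, with eigenvectors $e^1,\dots,e^p$. For some $\theta\in(0,1)$ we have, uniformly on $\overline\DD^d$,
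\begin{equation}\label{eq:iterates}
\varphi^{[n]}=\Theta_{\lambda^n}+O(\theta^n),\qquad\text{where }\ \Theta_t=\xi+\sum_{i=1}^pt_iu_ie^i\quad(t\in\TT^p).
\end{equation}
Here the $u_i$ are affine functions vanishing at $\xi$, and we normalize them by $\|u_i\|_\infty=1$. We have $\varphi\circ\Theta_t=\Theta_{\lambda t}$, and by Kronecker's theorem each $\Theta_t$ is a limit of iterates of $\varphi$. The sequence $\|\varphi_j^{[n]}\|_\infty$ is nonincreasing, so its limit equals $\|(\Theta_t)_j\|_\infty$ for every $t$. Let $J$ be the set of indices $j$ for which this limit is $1$.

The supremum norm of an affine function on $\DD^d$ is the $\ell^1$-norm of its coefficients. Thus $|b_j|+\sum_k|a_{jk}|\le1$, and for $x\in\overline\DD^d$,
\begin{equation}\label{eq:contact}
|\varphi_j(x)|=1\ \text{ and }\ a_{jk}\ne0\quad\Longrightarrow\quad|x_k|=1.
\end{equation}
In particular, $a_{jk}=0$ for $j\in J$ and $k\notin J$. So the block $(a_{jk})_{j,k\in J}$ is invertible, and there is a permutation $\varpi$ of $J$ with $a_{j,\varpi(j)}\ne0$ for all $j\in J$. Let $n_0$ be its order.

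Fix $j\in J$, and choose $z\in\overline\DD^d$ with $|(\Theta_t)_j(z)|=1$ for $t=(1,\dots,1)$. By \eqref{eq:contact}, the same equality holds for $t=\lambda^{-kn_0}$, $k\ge0$, and hence for all $t\in\TT^p$. So exactly one term of the sum $\xi_j+\sum_it_iu_i(z)e^i_j$ is nonzero. As $|\xi_j|<1$, we get $\xi_j=0$ and $|u_i(z)e^i_j|=1$ for some $i$.

Put $g=\sum_{i'\ne i}u_{i'}e_j^{i'}$. Then $\|u_ie^i_j+\omega g\|_\infty\le1\le\|u_ie^i_j\|_\infty$ for all $\omega\in\TT$. The mean of $|x+\omega y|$ over $\omega\in\TT$ exceeds $|x|$ unless $y=0$, and applying this to each coefficient gives $g=0$. The $u_{i'}$ are linearly independent, so $e^{i'}_j=0$ for $i'\neq i$, and $|e^i_j|=1$. After rotating the coordinates we may assume that $e^i_j=1$.

This partitions $J$ into sets $J_1,\dots,J_p$ such that $(\Theta_t)_j=t_iu_i$ for $j\in J_i$. No $J_i$ is empty. Indeed, if $|e^i_j|$ is maximal in $j$, then the $j$-th row of each $A^n$ has $\ell^1$-norm at least $1$, so $j\in J$. Finally, for $j\in J_i$, the equation $Ae^i=\lambda_ie^i$ gives $\sum_{k\in J_i}a_{jk}=\lambda_i$. Together with $|b_j|+\sum_k|a_{jk}|\le1$, this shows that
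$$\varphi_{J_i}(z)=\lambda_iQ_iz_{J_i}$$
for a stochastic matrix $Q_i$. By \eqref{eq:iterates}, all the rows of $Q_i^k$ are within $C\theta^k$ of one and the same probability vector.

\smallskip

\emph{Step 3: every $J_i$ is a singleton.} We show that $C_\varphi$ is power bounded and has a minimal commutant. Write $z=(u,v)$ with $u=z_J$. Then $\Theta_t(u,v)=(tu,\ell(tu))$, where $\ell$ is affine and its coordinates are bounded by some $r\in(0,1)$. Moreover, $\Pi(z-\xi)=(0,v-\ell(u))$.

For small $B\in\alg(A)$, the symbol of $D_{A^n\Pi'+B\Pi}$ thus has the form $(\lambda^nu,\chi(u,v))$, where the coordinates of $\chi$ are bounded by $r'=(1+r)/2$. Estimating point evaluations in $v$ for each fixed $u\in\TT^p$ bounds the norm of this operator by $(1-r'^2)^{-d/2}$. So (R1) holds. Taking $B=A^n\Pi$ for large $n$ shows that $C_\varphi$ is power bounded.

The symbol of $D_{\Pi'+\omega\Pi}$ is $(u,\omega v+(1-\omega)\ell(u))$. Let $\Omega=\{\omega:|\omega|+r|1-\omega|<1\}$, a convex domain containing $[0,1)$. For fixed $u\in\TT^p$, apply Littlewood's inequality in each coordinate of $v$. This gives
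$$\|D_{\Pi'+\omega\Pi}\|\le\Big(\frac{1+r|1-\omega|}{1-r|1-\omega|}\Big)^{d/2},\qquad\omega\in\Omega.$$
So (R2) holds, and Theorem \ref{thm:main} applies.

\smallskip

\emph{Step 4: some $J_i$ has $m\ge2$ elements.} We show that $C_\varphi$ is not power bounded and that its commutant is not minimal. Let $\mathcal G_n$ be the space of homogeneous polynomials of degree $n$ in $z_{J_i}$. These spaces are pairwise orthogonal. The operator $C_\varphi$ acts on $\mathcal G_n$ as $\lambda_i^nS_n$, where $S_nf=f\circ Q_i$. In the orthonormal basis of monomials, $S_n$ has nonnegative entries and its columns sum to $1$. In particular, its spectral radius is $1$.

The polynomial $S_n^kz^\alpha$ is the generating function of a sum of $n$ independent random basis vectors, whose laws are rows of $Q_i^k$. By Chebyshev's inequality, at least half of its mass lies in a ball of radius $C\theta^kn+2\sqrt n$ whose centre does not depend on $\alpha$. Let $E$ be the set of multi-indices of length $n$ in this ball, so that $\#E\le C(\theta^kn+\sqrt n)^{m-1}$. With $f=\sum_{|\alpha|=n}z^\alpha$ we obtain
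$$\tfrac12\|f\|^2\le\Big\langle S_n^kf,\sum_{\beta\in E}z^\beta\Big\rangle\le\|S_n^k\|\,\|f\|\,(\#E)^{1/2}.$$
Since $\|f\|^2\ge n^{m-1}/C$, it follows that
\begin{equation}\label{eq:growth}
\liminf_{n\to\infty}\|S_n^k\|\ge R^k/C,\qquad R=\theta^{-1/2}>1,
\end{equation}
with $C$ independent of $k$. So $C_\varphi$ is not power bounded.

For $r>1$, put $N_n(r)=\|(r-S_n)^{-1}\|$. By the positivity of the entries, $N_n(r)$ is the maximum of $\|(\zeta-S_n)^{-1}\|$ on the circle $|\zeta|=r$, and $N_n(r)\ge r^{-k-1}\|S_n^k\|$ for all $k$. Fix $1<r<r'<R$. By \eqref{eq:growth}, $N_n(r)\to\infty$. On the other hand, $N_n(\|C_\varphi\|+R)\le1$. The three circles theorem then gives $N_n(r')\le N_n(r)^\vartheta$ for some $\vartheta<1$ independent of $n$. Hence $N_n(r')/N_n(r)\to0$.

Choose a unit vector $g_n\in\mathcal G_n$ with $\|(r-S_n)g_n\|=1/N_n(r)$. For $h\in H^\infty(R\DD)$,
$$h(\lambda_i^nS_n)g_n-h(\lambda_i^nr)g_n=\frac1{2\pi i}\int_{|\zeta|=r'}\frac{h(\lambda_i^n\zeta)}{\zeta-r}\,(\zeta-S_n)^{-1}(S_n-r)g_n\,d\zeta .$$
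The right-hand side has norm at most $\frac{r'}{r'-r}\frac{N_n(r')}{N_n(r)}\|h\|_\infty$. So, for all large $n$, the weak-star continuous functional $h\mapsto\langle h(\lambda_i^nS_n)g_n,g_n\rangle$ is within distance $1/2$ of the evaluation at $\lambda_i^nr$.

The number $r\in(1,R)$ is arbitrary and $(\lambda_i^n)$ is dense in $\TT$. We can therefore select distinct degrees $n_j\ge1$ and unit vectors $f_j\in\mathcal G_{n_j}$ which satisfy the hypotheses of Lemma \ref{lem:wolff}, with $R_0=1$, $f_0=1$ and $\zeta_0=1$. The rank-one operator $Xf=f(\xi)$ commutes with $C_\varphi$. It fixes $f_0$, and it annihilates the other $f_j$ because $\xi_{J_i}=0$. Hence $X\notin\W(C_\varphi)$.
\end{proof}

\begin{example}\label{ex:polydisc}
Let $\lambda\in\TT$ not be a root of unity, and let
$$\varphi(z_1,z_2)=\lambda\Big(z_1,\frac{z_1+z_2}2\Big).$$
Littlewood's inequality in $z_2$ shows that $C_\varphi$ is bounded on $H^2(\DD^2)$. This is a Koenigs system with $\sigma$ the identity, the polynomials are dense, and the eigenvalues $\lambda$ and $\lambda/2$ are independent. Nevertheless, Step 4 shows that the commutant is not minimal. Thus regularity cannot be omitted from Theorem \ref{thm:main}.
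\end{example}

\begin{remark}
When $\rho(A)<1$, the operator $C_\varphi$ of Theorem \ref{thm:polydisc} is power bounded exactly when the fixed point of $\varphi$ lies in $\DD^d$. This condition is used in the proof of \cite[Theorem 6.2]{BWY} and should be added to its statement, as the map $z\mapsto(1+z)/2$ shows.
\end{remark}

\end{document}
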